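\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\CH}{\mathcal H}
\newcommand{\CX}{\mathcal X}
\newcommand{\BG}{\boldsymbol\Gamma}
\newcommand{\sL}{\mathsf L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sG}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\iop}{\mathsf{Int}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the eigenvalue asymptotics]
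{A short proof of the eigenvalue asymptotics for the one-particle density matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~V.~Sobolev showed that the eigenvalues $\lambda_k$ of the one-particle density matrix of an atomic or molecular bound state satisfy $k^{8/3}\lambda_k\to A^{8/3}$ with an explicit $A\ge0$. We give a short proof of this theorem, for any number of electrons, based on Hardy's inequality and Fourier series. It needs no Jastrow factor, no pointwise bounds on derivatives of the eigenfunction, and no results on pseudodifferential operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$. The Hamiltonian of $N$ electrons with positions $\bx=(x_1,\dots,x_N)\in\R^{3N}$, moving in the field of a nucleus of charge $Z>0$, is
\begin{equation*}
\CH=-\Delta+V,\qquad
V(\bx)=-\sum_{k=1}^N\frac{Z}{|x_k|}+\sum_{1\le j<k\le N}\frac1{|x_j-x_k|}.
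\end{equation*}
It is self-adjoint in $\sL^2(\R^{3N})$ with domain $\sH^2(\R^{3N})$, see \cite[Theorem X.16]{RS}. We fix an eigenfunction, $\CH\psi=E\psi$, and assume no permutation symmetry. Write $\bx=(\hx_j,x_j)$, where $\hx_j$ collects the variables other than $x_j$. The one-particle density matrix of $\psi$ is
\begin{equation*}
\gamma(x,y)=\sum_{j=1}^N\int_{\R^{3N-3}}\overline{\psi(\hx_j,x)}\,\psi(\hx_j,y)\,d\hx_j,
\qquad x,y\in\R^3,
\end{equation*}
and $\rho(x)=\gamma(x,x)$ is the one-particle density. The operator $\BG\ge0$ with kernel $\gamma$ is trace class. Its eigenvalues $\lambda_1(\BG)\ge\lambda_2(\BG)\ge\dots$ measure how well $\psi$ can be approximated using finitely many orbitals.

For two electrons the decay rate $k^{-8/3}$ was found in the chemistry literature, see \cite{CP}. For all $N$, A.~V.~Sobolev proved the upper bound of this order in \cite{SobEst} and the asymptotic formula in \cite{Sob}, assuming that
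\begin{equation}\label{eq:exp}
|\psi(\bx)|\le Ce^{-\varkappa|\bx|}\quad\text{with some }\varkappa>0.
\end{equation}
He later simplified the proof of the bound \cite{Sob25}. S.~Fournais and Sobolev \cite{FSob} recently gave a streamlined proof of the asymptotics. They expressed the coefficient directly through $\psi$, and relaxed \eqref{eq:exp} to
\begin{equation}\label{eq:decay}
\sum_{m\in\Z^3}\bigg(\int_{(0,1)^3+m}\rho(x)\,dx\bigg)^{3/8}<\infty.
\end{equation}
Our aim is a simpler proof of the same result, under this weaker condition.

\begin{thm}\label{thm:main}
If \eqref{eq:decay} holds, and in particular if \eqref{eq:exp} holds, then
\begin{equation}\label{eq:main}
\lim_{k\to\infty}k^{8/3}\lambda_k(\BG)=A^{8/3}
\end{equation}
with an explicit finite constant $A\ge0$.
\end{thm}

The value of $A$ is given in Theorem \ref{thm:full}.

\begin{remark}
The proof also covers molecules with fixed nuclei. One replaces $Z/|x|$ by $\sum_lZ_l/|x-R_l|$ throughout, and the rank one operator $P$ in Lemma \ref{lem:split} becomes a sum of such operators, one for each nucleus.
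\end{remark}

The proofs in \cite{Sob} and \cite{FSob} rest on four ingredients. The first is a description of $\psi$ near the points $x_j=x_k$, which comes from the analytic structure theorem of \cite{FHOS09} in \cite{Sob}, and from a Jastrow factor in \cite{FSob}. The others are the pointwise derivative bounds of Fournais and S\o rensen \cite{FSor}, the Birman--Solomyak estimates for integral operators \cite{BSest}, and the Birman--Solomyak asymptotics for pseudodifferential operators \cite{BSpdo}. We use none of these. The proof below takes for granted only Hardy's inequality, basic properties of the spaces $\sH^l$, and the standard inequalities for singular values.

The idea is as follows. Single out one electron, $x=x_N$, and assign to it its attraction to the nucleus and \emph{one half} of each of its repulsions:
\begin{equation}\label{eq:U}
U(\bx)=-\frac Z{|x|}+\frac12\sum_{k=1}^{N-1}\frac1{|x-x_k|}.
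\end{equation}
Then $\Delta U=\Delta_xV$. For this reason the delta functions in $\Delta(\Delta_x\psi-U\psi)$ cancel, and Hardy's inequality gives $\Delta_x\psi-U\psi\in\sH^1(\R^{3N})$. Applying $\Delta_x$ once more we get
\begin{equation}\label{eq:idea}
\Delta_x^2\psi=\Big(4\pi Z\,\delta(x)-2\pi\sum_{k=1}^{N-1}\delta(x-x_k)\Big)\psi
+\big(\text{a term of class $\sH^{-1}$ in }x\big).
\end{equation}
This holds on the whole of $\R^{3N}$, so the points where three or more particles meet need no separate treatment. Now $\lambda_k(\BG)$ are the squared singular values of an integral operator whose kernel is, in essence, $\psi$. After localization in $x$ to a cube, we invert $1+\Delta_x^2$ by Fourier series. The nucleus in \eqref{eq:idea} then contributes an operator of rank one, the last term has singular values $O(k^{-3/2})$, and the sum gives a model operator with singular values of order $k^{-4/3}$, whose asymptotics we compute directly. One decomposition thus yields both the asymptotic formula and the bound needed to remove the localization.

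Several parts of the argument are borrowed. The factorization of $\BG$ and the use of a model operator with negligible cross terms come from \cite{Sob}. Summation over cubes is used in \cite{SobEst}, and singular values are estimated by Fourier analysis in $x$ in \cite{Sob25}. The identity $\Delta U=\Delta_xV$ is an additive form of the cancellation behind Jastrow factors \cite{FHOS05}: if $F$ is the usual Jastrow exponent, then $V=\Delta F$ and $U=\Delta_xF$. Regularity in $\sL^2$-based spaces after division by such a factor was studied in \cite{Yse}. In \cite{FMNS} it is derived from Hardy-type inequalities for the two-body equation of M\"uller theory, and used to prove a $k^{-8/3}$ law there. Finally, \eqref{eq:idea} is a form of the large momentum tail known in physics, see \cite{Kim}. Our contribution is the direct proof of \eqref{eq:idea} in Lemmas \ref{lem:key} and \ref{lem:split}, and the observation that it is all one needs to know about the singularities of $\psi$.

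Section \ref{sect:main} contains the complete statement and the factorization of $\BG$. Section \ref{sect:compact} collects facts about compact operators, and Section \ref{sect:model} treats the model operator. The reduction to the model is carried out in Section \ref{sect:red}, and the proof is finished in Section \ref{sect:proof}.

The following conventions are in force throughout.

\textit{Coordinates.} We write $\bx=(\hx,x)$ with $\hx=(x_1,\dots,x_{N-1})$, and put $x_0=0$. The vector $\tilde\bx_{j,k}\in\R^{3N-6}$ is $\bx$ without $x_j$ and $x_k$. If $N=2$, integration in $\tilde\bx_{j,k}$ is omitted. Also, $\jx=(1+|\xi|^2)^{1/2}$.

\textit{Integral operators.} For $u\in\sL^2(\R^{3N};\mathbb C^N)$ we define $\iop(u):\sL^2(\R^3)\to\sL^2(\R^{3N-3};\mathbb C^N)$ by $(\iop(u)f)(\hx)=\int u(\hx,x)f(x)\,dx$. The norm of a function is its $\sL^2$-norm unless indicated otherwise.

\textit{Bounds.} The relation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $N$, $Z$, $E$ and on the size of the cube under consideration, but never on its position. The letter $p$ always stands for $3/4$.

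\section{Details of the main result. Factorization}\label{sect:main}

\subsection{The asymptotic coefficient}
The eigenfunction $\psi$ is continuous by Kato's theorem \cite{Kato}, so it can be restricted to the subspaces $x_j=x_k$. Define
\begin{equation}\label{eq:H}
H(x)=\bigg[\frac18\sum_{1\le j<k\le N}\int_{\R^{3N-6}}|\psi(\tilde\bx_{j,k},x,x)|^2\,d\tilde\bx_{j,k}\bigg]^{1/2},
\end{equation}
where $(\tilde\bx_{j,k},x,x)$ is the point with $x_j=x_k=x$.

\begin{thm}\label{thm:full}
Assume \eqref{eq:decay}. Then $H\in\sL^{3/4}(\R^3)$, and \eqref{eq:main} holds with
\begin{equation*}
A=\frac13\Big(\frac2\pi\Big)^{5/4}\int_{\R^3}H(x)^{3/4}\,dx.
\end{equation*}
\end{thm}

\begin{rem}
This is the coefficient in the form found in \cite{FSob}. Let us check that it agrees with the one in \cite{Sob}. Consider a point at which $x_j=x_k$, $1\le j<k\le N$, is the only coincidence among $x_0,\dots,x_N$. Such points have full measure in the subspace $x_j=x_k$. By \cite[Theorem 1.4]{FHOS09}, near this point $\psi=\zeta_{j,k}+r\eta_{j,k}$, where $r=|x_j-x_k|$ and $\zeta_{j,k},\eta_{j,k}$ are real analytic. In \cite{Sob} the function $H$ is defined by \eqref{eq:H} with $2|\eta_{j,k}|^2$ in place of $\frac18|\psi|^2$. Since $\Delta r=4/r$, for small $r>0$ we have
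\[
0=(\CH-E)\psi=r^{-1}(\zeta_{j,k}-4\eta_{j,k})+O(1).
\]
Hence $\psi=\zeta_{j,k}=4\eta_{j,k}$ for $r=0$ (Kato's cusp condition), and the two definitions coincide. Thus Theorem \ref{thm:full} contains Theorems 1.1, 2.2 and 2.3 of \cite{Sob}. The result of \cite{FHOS09} serves only for this comparison.
\end{rem}

\subsection{Factorization of $\BG$}
As in \cite{Sob}, let $\Psi=(\psi_1,\dots,\psi_N)$, where
\[
\psi_j(\hx,x)=\psi(x_1,\dots,x_{j-1},x,x_j,\dots,x_{N-1}).
\]
Then
\begin{equation}\label{eq:fact}
\BG=\iop(\Psi)^*\iop(\Psi),\qquad \rho(x)=\int|\Psi(\hx,x)|^2\,d\hx .
\end{equation}
Since $\CH$ commutes with permutations of the electrons, $\CH\Psi=E\Psi$ componentwise.

If $u\in\sH^2(\R^{3N};\mathbb C^N)$, then $u(\hx,\cdot)\in\sH^2(\R^3)$ for a.e.\ $\hx$. The space $\sH^2(\R^3)$ embeds in the bounded continuous functions, so we can define the traces
\begin{equation}\label{eq:trace}
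u^{(k)}(\hx)=u(\hx,x_k),\quad k=0,\dots,N-1,\qquad\text{and}\qquad \|u^{(k)}\|\lesssim\|u\|_{\sH^2}.
\end{equation}
For a family $b=(b_1,\dots,b_{N-1})$ of functions in $\sL^2(\R^{3N-3};\mathbb C^N)$ put $\|b\|^2=\sum_k\|b_k\|^2$ and
\begin{equation*}
h_b(t)=\bigg[\sum_{k=1}^{N-1}\int_{\R^{3N-6}}|b_k(\hx)|^2\Big|_{x_k=t}\,d\tilde\bx_{k,N}\bigg]^{1/2},\qquad t\in\R^3 .
\end{equation*}
Then $\|h_b\|=\|b\|$ and $|h_b-h_{b'}|\le h_{b-b'}$. If $b_k=\Psi^{(k)}$, then $h_b^2$ is a sum of $N(N-1)$ integrals, in which each integral from \eqref{eq:H} occurs twice. Therefore
\begin{equation}\label{eq:4H}
h_b=4H\quad\text{for}\quad b=(\Psi^{(1)},\dots,\Psi^{(N-1)}).
\end{equation}

\section{Compact operators}\label{sect:compact}

\subsection{Counting functions}
For a compact operator $T$ between Hilbert spaces, let $n(s,T)$ be the number of its singular values $s_k(T)$ exceeding $s$, so that $n(0,T)=\rank T$. We use the Ky Fan inequality (see \cite[Chapter 11]{BSbook})
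\begin{equation}\label{eq:fan}
n(s+t,T_1+T_2)\le n(s,T_1)+n(t,T_2),\qquad s,t\ge0,
\end{equation}
and its consequence
\begin{equation}\label{eq:cheb}
n(s,T_1+T_2)\le\rank T_1+s^{-q}\|T_2\|_q^q,\qquad q=1,2,
\end{equation}
where $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. With $p=3/4$, set
\[
\sN(T)=\sup_{s>0}s^pn(s,T),\quad
\sG(T)=\limsup_{s\to0}s^pn(s,T),\quad
\Lambda(T)=\lim_{s\to0}s^pn(s,T).
\]
A statement $\Lambda(T)=a$ includes the existence and finiteness of the limit, and it is equivalent to $k\,s_k(T)^p\to a$. By \eqref{eq:fact}, the formula \eqref{eq:main} therefore says that $\Lambda(\iop(\Psi))=A$.

The next lemma is well known, cf.\ \cite[\S11.6]{BSbook} and \cite{SobEst}. We include its proof.

\begin{lem}\label{lem:abstract}
\textup{(i)} For a finite or countable family with $\sum_j\sN(T_j)<\infty$ one has $\sN(\sum_jT_j)\le5\sum_j\sN(T_j)$.

\textup{(ii)} If every $\Lambda(T_\nu)$ exists and $\sG(T-T_\nu)\to0$ as $\nu\to\infty$, then $\Lambda(T)=\lim_\nu\Lambda(T_\nu)$.
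\end{lem}

\begin{proof}
(i) The series converges in norm, as $\|T_j\|^p\le\sN(T_j)$ and $p<1$. Given $s$, split the singular value expansion as $T_j=T_j'+T_j''$, where $T_j'$ contains the singular values exceeding $s$. Then
\[
\rank T_j'\le s^{-p}\,\sN(T_j),\qquad
\|T_j''\|_1\le\int_0^sn(t,T_j)\,dt\le4s^{1-p}\,\sN(T_j).
\]
Sum over $j$ and apply \eqref{eq:cheb} with $q=1$.

(ii) By \eqref{eq:fan}, for $0<\varepsilon<1$,
\[
n\big((1+\varepsilon)s,T_\nu\big)-n(\varepsilon s,T-T_\nu)\le n(s,T)\le
n\big((1-\varepsilon)s,T_\nu\big)+n(\varepsilon s,T-T_\nu).
\]
In particular $\sG(T)<\infty$. Multiply by $s^p$ and let $s\to0$, then $\nu\to\infty$, then $\varepsilon\to0$. This gives
\[
\limsup_\nu\Lambda(T_\nu)\le\liminf_{s\to0}s^pn(s,T)\le\sG(T)\le\liminf_\nu\Lambda(T_\nu).\qedhere
\]
\end{proof}

Call $T$ \emph{negligible} if $\sG(T)=0$. Finite rank operators are negligible, and so are finite sums of negligible operators and their products with bounded ones. By (ii), adding a negligible operator affects neither the existence nor the value of $\Lambda$.

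\subsection{Operators on a cube}
Let $Q\subset\R^3$ be an open cube of side $\ell$, with edges parallel to the axes. We regard it as a torus, with the orthonormal basis
\[
e_\xi(x)=\ell^{-3/2}e^{i\xi\cdot x},\qquad\xi\in(2\pi/\ell)\Z^3 .
\]

\begin{lem}\label{lem:fourier}
Let $T$ be a bounded operator from $\sL^2(Q)$ to a Hilbert space, and let $a>0$.

\textup{(a)} If $\|Te_\xi\|\le a\jx^{-4}$ for all $\xi$, then $\sN(T)\lesssim a^p$.

\textup{(b)} If $\sum_\xi\jx^6\|Te_\xi\|^2\le a^2$, then $\sN(T)\lesssim a^p$ and $T$ is negligible.
\end{lem}

\begin{proof}
For every $t>0$ the number of $\xi$ with $\jx\le t$ is $\lesssim t^3$ (there are none if $t<1$). Splitting off these frequencies and using \eqref{eq:cheb} with $q=2$, we get
\[
n(s,T)\lesssim t^3+s^{-2}\sum_{\jx>t}\|Te_\xi\|^2 .
\]
In both cases the sum is $\lesssim a^2t^{-5}$, and the choice $t=(a/s)^{1/4}$ gives $n(s,T)\lesssim(a/s)^{3/4}$. In case (b) the sum is also at most $a^2t^{-6}$, and $t=(a/s)^{2/9}$ gives $n(s,T)\lesssim(a/s)^{2/3}=o(s^{-p})$.
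\end{proof}

\section{Spectral asymptotics for the model operator}\label{sect:model}

\subsection{The model operator}
Let $B=(1+\Delta_x^2)^{-1}$ on the torus $Q$, that is,
\[
Be_\xi=\beta(\xi)e_\xi,\qquad\beta(\xi)=(1+|\xi|^4)^{-1}.
\]
Since $\sum\beta(\xi)^2<\infty$, the operator $B$ maps $\sL^2(Q)$ boundedly into the continuous periodic functions. Let $b=(b_1,\dots,b_{N-1})$ be functions in $\sL^2(\R^{3N-3};\mathbb C^N)$ such that $b_k(\hx)=0$ for $x_k\notin Q$. Define
\begin{equation*}
(M_bf)(\hx)=\sum_{k=1}^{N-1}b_k(\hx)\,(Bf)(x_k),\qquad f\in\sL^2(Q).
\end{equation*}

\begin{thm}\label{thm:model}
We have $\sN(M_b)\lesssim\|b\|^p$ and
\begin{equation}\label{eq:model}
\Lambda(M_b)=\frac1{6\pi^2}\int_Qh_b(t)^p\,dt .
\end{equation}
\end{thm}

We start with a Weyl law. It is a simple case of the results of Birman and Solomyak \cite{BS70,BSpdo}, to whom the approximation by step functions is also due. Commutator arguments like the one below are standard, see e.g.\ \cite[Section 4]{FSZ}.

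\begin{lem}\label{lem:weyl}
If $h\in\sL^2(Q)$, then $\Lambda(hB)=(6\pi^2)^{-1}\int_Q|h|^p\,dx$.
\end{lem}

\begin{proof}
For $h=1$ this is a count of lattice points in a ball:
\[
n(s,B)=\#\{\xi:1+|\xi|^4<s^{-1}\}\sim\frac{4\pi}3\Big(\frac{\ell}{2\pi}\Big)^3s^{-p}=\frac{\ell^3}{6\pi^2}\,s^{-p},\qquad s\to0 .
\]
For any $h$, Lemma \ref{lem:fourier}(a) gives
\begin{equation}\label{eq:hB}
\sN(hB)\lesssim\|h\|^p .
\end{equation}

We claim that $[g,B]$ is negligible for every $g\in\sL^\infty(Q)$. If $g=e^{i\omega\cdot x}$ with $\omega\in(2\pi/\ell)\Z^3$, then $[g,B]e_\xi=(\beta(\xi)-\beta(\xi+\omega))e_{\xi+\omega}$ has norm $O(\jx^{-5})$, so Lemma \ref{lem:fourier}(b) applies. This settles the case of trigonometric polynomials. These are dense in $\sL^2(Q)$, and $\sN([g,B])\lesssim\|g\|^p$ by \eqref{eq:hB}, because $Bg=(\bar gB)^*$. The claim follows from Lemma \ref{lem:abstract}(ii).

Divide $Q$ into $J$ equal cubes with indicator functions $\one_\alpha$, and let $h=\sum_\alpha c_\alpha\one_\alpha$ be a step function. Put $D=\sum_\alpha c_\alpha\one_\alpha B\one_\alpha$. Then
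\[
hB-D=\sum_\alpha c_\alpha\one_\alpha[\one_\alpha,B]
\]
is negligible. The blocks $\one_\alpha B\one_\alpha$ act in mutually orthogonal subspaces. Since $B$ commutes with translations, they are all unitarily equivalent to one operator $B_0$. Hence
\[
n(s,D)=\sum_\alpha n(s,c_\alpha B_0).
\]
Taking $h=1$ we find that $\Lambda(B_0)$ exists and equals $\ell^3/(6\pi^2J)$. For a general step function it follows that $\Lambda(hB)=\Lambda(B_0)\sum_\alpha|c_\alpha|^p$, which is the required formula.

Finally, step functions are dense in $\sL^2(Q)$, and $\int_Q|h|^p$ is continuous on $\sL^2(Q)$. It remains to use \eqref{eq:hB} and Lemma \ref{lem:abstract}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}
Since $\|M_be_\xi\|\lesssim\|b\|\jx^{-4}$, the bound follows from Lemma \ref{lem:fourier}(a). Consequently $\sN(M_b-M_{b'})\lesssim\|b-b'\|^p$, and we also have $\|h_b-h_{b'}\|\le\|b-b'\|$. By Lemma \ref{lem:abstract}(ii), it is enough to prove \eqref{eq:model} for a dense set of $b$. So let each $b_k$ be a finite sum of products $c\,g_1(x_1)\cdots g_{N-1}(x_{N-1})$, with $c\in\mathbb C^N$, $g_i\in\sL^2(\R^3)$ and $g_k=0$ outside $Q$. We have
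\[
\|M_bf\|^2=\|h_bBf\|^2+\sum_{k\ne l}\int\overline{b_k(\hx)}\cdot b_l(\hx)\;\overline{(Bf)(x_k)}\,(Bf)(x_l)\,d\hx .
\]
In the terms with $k\neq l$ the variables separate. Each of them is a finite sum of products $\overline{\phi(f)}\,\phi'(f)$, where $\phi,\phi'$ are bounded functionals of the form $f\mapsto\int_Qg\,Bf\,dx$ with $g\in\sL^1(Q)$. Thus $M_b^*M_b-(h_bB)^*(h_bB)$ has finite rank, and $n(s,M_b)=n(s,h_bB)+O(1)$. Now \eqref{eq:model} follows from Lemma \ref{lem:weyl}. \qed

\section{Reduction to the model operator}\label{sect:red}

Let $\CX$ be the space of all $u\in\sH^2(\R^{3N};\mathbb C^N)$ such that $\CH u\in\sH^1$, with the norm
\[
\|u\|_\CX=\|u\|_{\sH^2}+\|\CH u\|_{\sH^1}.
\]

\subsection{Cancellation of the delta functions}
Let $W$ be either the function $|x-y|^{-1}$ on $\R^3$, with $y$ fixed, or the function $|x_j-x_k|^{-1}$ on $\R^{3N}$, with $0\le j<k\le N$. Hardy's inequality states that $\|Wv\|\le2\|\nabla v\|$ for $v\in\sH^1$. The distributional gradient of $W$ is a locally integrable function, and $|\nabla W|\le\sqrt2\,W^2$. Therefore, uniformly in $y$,
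\begin{equation}\label{eq:hardy}
\int\big(|\nabla W|\,|\nabla\varphi|+W|\nabla^2\varphi|\big)|v|
\lesssim\big(\|W\nabla\varphi\|+\|\nabla^2\varphi\|\big)\|Wv\|
\lesssim\|\varphi\|_{\sH^2}\|v\|_{\sH^1}.
\end{equation}
In other words, when a Laplacian is applied to $W\varphi$, every term of the Leibniz formula except the delta function lies in $\sH^{-1}$.

\begin{lem}\label{lem:key}
Let $u\in\CX$, and let $U$ be given by \eqref{eq:U}. Then $w=\Delta_xu-Uu$ belongs to $\sH^1(\R^{3N})$, and $\|w\|_{\sH^1}\lesssim\|u\|_\CX$.
\end{lem}

\begin{proof}
The full Laplacian acts on $|x-x_k|^{-1}$ through both $x$ and $x_k$. Hence, as distributions on $\R^{3N}$,
\[
\Delta U=4\pi Z\,\delta(x)-4\pi\sum_{k=1}^{N-1}\delta(x-x_k)=\Delta_xV .
\]
For $u\in\sC_0^\infty$ the Leibniz formula therefore gives
\begin{align*}
\Delta w+\Delta_x\CH u&=\Delta_x(Vu)-\Delta(Uu)\\
&=2\nabla_xV\cdot\nabla_xu+V\Delta_xu-2\nabla U\cdot\nabla u-U\Delta u,
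\end{align*}
and by \eqref{eq:hardy},
\[
\|\Delta w+\Delta_x\CH u\|_{\sH^{-1}}\lesssim\|u\|_{\sH^2}.
\]
The maps $u\mapsto w$ and $u\mapsto\CH u$ are continuous from $\sH^2$ to $\sL^2$, so this bound extends by density to all $u\in\sH^2$. For $u\in\CX$ we conclude that
\[
\|w\|_{\sH^1}=\|(1-\Delta)w\|_{\sH^{-1}}\lesssim\|w\|+\|u\|_{\sH^2}+\|\CH u\|_{\sH^1}\lesssim\|u\|_\CX .\qedhere
\]
\end{proof}

\subsection{Decomposition of $\iop(u)$}
Suppose that $u\in\CX$ vanishes for $x\notin Q$. Then we may view $\iop(u)$ as an operator on $\sL^2(Q)$, without changing its non-zero singular values. The trace $u^{(k)}$ vanishes for $x_k\notin Q$, so $M_b$ is defined for $b=(u^{(1)},\dots,u^{(N-1)})$. The next lemma is the precise form of \eqref{eq:idea}.

\begin{lem}\label{lem:split}
For such $u$ and $b$ we have
\[
\iop(u)=-2\pi M_b+P+R,\qquad\text{where}\quad Pf=4\pi Z\,(Bf)(0)\,u^{(0)},
\]
and the remainder satisfies $\sum_\xi\jx^6\|Re_\xi\|^2\lesssim\|u\|_\CX^2$.
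\end{lem}

\begin{proof}
For $\varphi\in\sH^2(\R^3)$, $v\in\sC_0^\infty(\R^3)$ and $y\in\R^3$,
\begin{equation}\label{eq:green}
\bigg|\int_{\R^3}\frac{\varphi(x)\,\Delta_xv(x)}{|x-y|}\,dx+4\pi\varphi(y)v(y)\bigg|
\lesssim\|\varphi\|_{\sH^2}\|v\|_{\sH^1}.
\end{equation}
Indeed, for $\varphi\in\sC_0^\infty$ this follows from the identity $\Delta_x|x-y|^{-1}=-4\pi\delta(x-y)$, the Leibniz formula and \eqref{eq:hardy}. The general case follows by density.

Let $w$ be as in Lemma \ref{lem:key}, and put $\mu(\hx)=\|u(\hx,\cdot)\|_{\sH^2}+\|w(\hx,\cdot)\|_{\sH^1}$, so that $\|\mu\|\lesssim\|u\|_\CX$. For a.e.\ $\hx$ the number $\mu(\hx)$ is finite, the function $u(\hx,\cdot)$ vanishes outside $Q$, and $\Delta_xu=Uu+w$ on $\R^3$. Fix such an $\hx$. For $v\in\sC_0^\infty(\R^3)$, integration by parts gives
\[
\int u\,(1+\Delta_x^2)v\,dx=\int\big(uv-\nabla_xw\cdot\nabla_xv\big)\,dx+\int Uu\,\Delta_xv\,dx .
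\]
Apply \eqref{eq:green} with $\varphi=u(\hx,\cdot)$ to each term of $U$. We see that the functional
\[
r(v)=\int u\,(1+\Delta_x^2)v\,dx+2\pi\sum_{k=1}^{N-1}u(\hx,x_k)v(x_k)-4\pi Z\,u(\hx,0)v(0)
\]
satisfies $|r(v)|\lesssim\mu(\hx)\|v\|_{\sH^1(\R^3)}$.

As $u(\hx,\cdot)$ vanishes outside $Q$, the expression $r(v)$ makes sense for every smooth $v$, and it does not change when $v$ is multiplied by a cut-off function equal to $1$ near $\overline Q$. Hence $|r(v)|\lesssim\mu(\hx)\|v\|_{\sH^1(Q)}$ for all trigonometric polynomials $v$. The functions $\jx^{-1}e_\xi$ are orthonormal in $\sH^1(Q)$, so Bessel's inequality yields
\[
\sum_\xi\jx^{-2}|r(e_\xi)|^2\lesssim\mu(\hx)^2 .
\]
The operator $R=\iop(u)+2\pi M_b-P$ satisfies $(Re_\xi)(\hx)=\beta(\xi)\,r(e_\xi)$, and $\jx^6\beta(\xi)^2\lesssim\jx^{-2}$. Integration in $\hx$ completes the proof.
\end{proof}

\begin{cor}\label{cor:local}
If $u\in\CX$ vanishes for $x\notin Q$, and $b=(u^{(1)},\dots,u^{(N-1)})$, then
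\[
\sN(\iop(u))\lesssim\|u\|_\CX^p,\qquad
\Lambda(\iop(u))=\frac1{6\pi^2}\int_{\R^3}\big(2\pi h_b(t)\big)^p\,dt .
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:model} to $M_b$, Lemma \ref{lem:fourier}(a) to $P$, and Lemma \ref{lem:fourier}(b) to $R$. In view of \eqref{eq:trace}, each of them has $\sN\lesssim\|u\|_\CX^p$, and the bound follows from Lemma \ref{lem:abstract}(i). The operator $R$ is negligible and $\rank P\le1$, so $\Lambda(\iop(u))=\Lambda(2\pi M_b)$, which is given by \eqref{eq:model}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:full}}\label{sect:proof}

For $m\in\Z^3$ let $Q_m=(-1,1)^3+m$. Fix a non-negative $\chi\in\sC_0^\infty(Q_0)$ whose translates $\chi_m(x)=\chi(x-m)$ add up to $1$. All cut-off functions below depend on $x$ only.

\begin{lem}\label{lem:loc}
We have $\chi_m\Psi\in\CX$ and $\|\chi_m\Psi\|_\CX^2\lesssim\int_{Q_m}\rho\,dx$, uniformly in $m$.
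\end{lem}

\begin{proof}
Let $\theta,\theta'\in\sC_0^\infty(Q_m)$, with $\theta'=1$ near $\supp\theta$. The equation $\CH\Psi=E\Psi$ gives
\[
\CH(\theta\Psi)=S(\theta'\Psi),\qquad
(1-\Delta)(\theta\Psi)=\big(S+(1-V)\theta\big)(\theta'\Psi),
\]
where $S=E\theta-2\nabla_x\theta\cdot\nabla_x-(\Delta_x\theta)$. The operator $S$ is bounded from $\sH^l$ to $\sH^{l-1}$ for $l=0,1,2$. By Hardy's inequality and duality, so is $V$ for $l=0,1$. Consequently,
\[
\|\theta\Psi\|_\CX\lesssim\|\theta'\Psi\|_{\sH^2},\qquad
\|\theta\Psi\|_{\sH^2}\lesssim\|\theta'\Psi\|_{\sH^1},\qquad
\|\theta\Psi\|_{\sH^1}\lesssim\|\theta'\Psi\| .
\]
The constants depend on $\theta$ only through the supremum norms of $\theta$ and its derivatives. Use these three bounds in succession, starting from $\theta=\chi_m$, with nested cut-offs that are translates of fixed functions in $\sC_0^\infty(Q_0)$. The lemma now follows from the formula for $\rho$ in \eqref{eq:fact}.
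\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:full}]
The functions $K_\nu=\sum_{|m|\le\nu}\chi_m$ increase to $1$ as $\nu\to\infty$, so $\iop(K_\nu\Psi)\to\iop(\Psi)$ in the Hilbert--Schmidt norm. The cubes $Q_m$ all have the same size. Hence by Lemma \ref{lem:abstract}(i), the bound in Corollary \ref{cor:local} and Lemma \ref{lem:loc},
\[
\sN\big(\iop(\Psi)-\iop(K_\nu\Psi)\big)\le5\sum_{|m|>\nu}\sN\big(\iop(\chi_m\Psi)\big)
\lesssim\sum_{|m|>\nu}\bigg(\int_{Q_m}\rho\,dx\bigg)^{3/8}.
\]
Up to a null set each $Q_m$ consists of eight unit cubes, so the right-hand side tends to zero by \eqref{eq:decay}.

Next, apply the asymptotic formula of Corollary \ref{cor:local} to $u=K_\nu\Psi$, with any cube $Q$ containing $\supp K_\nu$. Here $u^{(k)}(\hx)=K_\nu(x_k)\Psi^{(k)}(\hx)$, so $h_b=4K_\nu H$ by \eqref{eq:4H}, and
\[
\Lambda\big(\iop(K_\nu\Psi)\big)=\frac{(8\pi)^{3/4}}{6\pi^2}\int_{\R^3}(K_\nu H)^{3/4}\,dx
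=\frac13\Big(\frac2\pi\Big)^{5/4}\int_{\R^3}(K_\nu H)^{3/4}\,dx .
\]
By Lemma \ref{lem:abstract}(ii), $\Lambda(\iop(\Psi))$ exists, is finite, and is the limit of the left-hand side. By monotone convergence, the right-hand side tends to $A$. Thus $H\in\sL^{3/4}(\R^3)$ and $\Lambda(\iop(\Psi))=A$. Finally, by \eqref{eq:fact},
\[
k^{8/3}\lambda_k(\BG)=\big(k\,s_k(\iop(\Psi))^{3/4}\big)^{8/3}\to A^{8/3},\qquad k\to\infty .\qedhere
\]
\end{proof}

\end{document}
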